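# Sharp smoothing and the exact range of global boundedness for generalized Forchheimer gas flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Celik, Hoang and Kieu proved a short-time $L^\infty$ estimate for a doubly nonlinear parabolic problem with drift, source and boundary flux of arbitrary power growth. We prove this estimate with the optimal integrability thresholds for the data and the optimal rate in time. For bounded coefficients we determine exactly which growth exponents allow the short-time restriction to be removed. The criterion couples the drift to the boundary flux, and it includes the mass-critical drift with arbitrary mass.

## 1. Introduction and results

### 1.1 Previous results

Let $g(s)=\sum_j g_js^{\alpha_j}$ be a finite sum with $g_j>0$, smallest exponent $0$ and largest exponent $\alpha>0$. Let $\chi$ be the inverse of $s\mapsto sg(s)$, and put $K(\xi)=\chi(\xi)/\xi$ and $p=1+\frac1{1+\alpha}$. On a bounded domain $U\subset\mathbb R^n$, $n\ge2$, with boundary $\Gamma$, Celik, Hoang and Kieu [1] study

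$$\partial_tu^\lambda=\operatorname{div}A+f\ \text{ in }U,\qquad A\cdot\nu=B\ \text{ on }\Gamma,\qquad u(0)=u_0, \tag{1}$$

where $u\ge0$ and

$$\begin{gathered}A=K(|\nabla u+Z(u)|)(\nabla u+Z(u)),\qquad |Z(u)|\le d_0u^{\ell_Z},\\ f\le f_1+f_2u^{\ell_f},\qquad B\le\varphi_1+\varphi_2u^{\ell_B}.\end{gathered}\tag{F}$$

Put $d=\lambda+1-p$. In the notation of [1], $p=2-a$ and $d=a-\delta$. Primes on exponents denote Hölder conjugates.

The main estimate of [1] (Theorems 4.4 and 4.6) assumes $\Gamma\in C^2$, $\lambda\le1$ and $d>0$. It gives $\|u(t)\|_\infty\le Ct^{-\omega_1}$ for short times, with an exponent $\omega_1$ produced by Moser iteration. It has two further requirements.

* The coefficients lie in space-time $L^q$ spaces with $\kappa_*<\sqrt{1+p/n}$. Here $\kappa_*>1$ is the largest of the numbers $q'$ (for $f_1,f_2$) and $(pq'-1)/(p-1)$ (for $\varphi_1,\varphi_2$).
* The datum $u_0$ lies in $L^{\beta_1}$. Among other conditions, for a certain $\tilde\kappa\in(\kappa_*,\sqrt{1+p/n})$,
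$$\beta_1\ge\frac{\tilde\kappa}{\tilde\kappa-\kappa_*}\max\Big\{p\ell_Z,\ \ell_f,\ \frac{d+p\ell_B}{p-1}\Big\}.$$

Similar methods were later applied to rotating media [2]. I know of no later improvement for (1), (F).

Sharp results are known for model equations:

* Critical Lebesgue exponents for the heat equation with a power source or boundary flux are in [3, 4, 5].
* Smoothing for the unperturbed fast diffusion and $p$-Laplace equations is in [6, 7].
* Global existence criteria for nonlinear diffusion with a power boundary flux and no drift are in [8, 9].
* Blow-up caused by convection in one dimension is in [10].

### 1.2 Setting

We treat a larger class than (F). Let $U$ be a bounded Lipschitz domain, $p>1$, $\lambda>0$ and $T<\infty$.

A *solution* on $[0,T)$ is a function $u\ge0$ with the following properties. For each $T'<T$, it is bounded on $U\times[0,T']$ and belongs to $C([0,T'];L^1)\cap L^p(0,T';W^{1,p})$, with $A\in L^{p'}$ and $f,B\in L^1$ up to time $T'$. Moreover,

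$$\int_Uu^\lambda\phi\,\Big|_{t_1}^{t_2}+\int_{t_1}^{t_2}\!\!\int_UA\cdot\nabla\phi=\int_{t_1}^{t_2}\!\!\int_Uf\phi+\int_{t_1}^{t_2}\!\!\int_\Gamma B\phi$$

for all $\phi\in W^{1,p}(U)\cap L^\infty(U)$ and $0\le t_1<t_2<T$. As in [1], our results are a priori estimates. The constants in the theorems do not depend on the assumed bound for $u$.

We assume that, wherever $u\ge1$,

$$A\cdot\nabla u\ge c_0|\nabla u|^p-H_0u^{p\ell_Z},\qquad f\le\sum_{i:\,S_i=U}h_iu^{\ell_i},\qquad B\le\sum_{i:\,S_i=\Gamma}h_iu^{\ell_i}.\tag{S}$$

The sums run over finitely many indices $i\ge1$. Each $S_i$ is $U$ or $\Gamma$. We take $c_0>0$, $\ell_Z,\ell_i\ge0$, $h_i\ge0$ and

$$\|h_i\|_{L^{s_i}(0,T;L^{q_i}(S_i))}\le H_i,\qquad q_i,s_i\in(1,\infty].$$

Condition (F) implies (S). Indeed, $\chi(G)\le CG^{p-1}$ for all $G$, and $\chi(G)\ge cG^{p-1}$ for $G\ge1$. With $G=|\nabla u+Z|$, Young's inequality gives
$$A\cdot\nabla u\ge\chi(G)(G-|Z|)\ge c|\nabla u|^p-C(1+|Z|^p).$$

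We give the drift the index $0$, with $S_0=U$, $h_0=H_0$, $\ell_0=p\ell_Z-1$ and $q_0=s_0=\infty$. For $i\ge0$ define

$$\theta_i=\begin{cases}n/q_i,&S_i=U,\\ 1+(n-1)/q_i,&S_i=\Gamma,\end{cases}\qquad a_i=\ell_i-\lambda+\frac d{s_i'},\qquad b_i=\frac p{s_i'}-\theta_i .$$

Except in Theorem B(ii), **we assume $b_i>0$ for all $i$**. Put

$$r_i=\frac{na_i}{b_i},\qquad r_*=\max_{i\ge0}r_i .$$

In particular $r_0=n(\ell_Z-1)$.

We consider data of finite mass $\int u_0^\lambda$, so we always take $r\ge\lambda$. Set

$$D=\frac{pr}n-d,\qquad \|w\|_{(r)}^r=\sup_{k>0}k^{r-\lambda}\int_{\{w>k\}}w^\lambda .$$

Then $\|w\|_{(r)}\le\|w\|_{L^r}$, with equality if $r=\lambda$. For $r>\lambda$, $\|w\|_{(r)}$ is equivalent to the weak $L^r$ quasinorm.

A constant is *structural* if it depends only on $U$, $c_0$ and the exponents.

### 1.3 New results

**Theorem A (smoothing).** *Assume (S), $r\ge\lambda$ and $D>0$. There is a structural constant $C$ such that the following hold.*

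**(a)** *If $r>r_*$ and $\|u_0\|_{(r)}\le M$, where $M>0$, then*
$$\|u(t)\|_\infty\le C\big(M^{pr/n}/t\big)^{1/D}\qquad(0<t\le T_*,\ t<T).\tag{2}$$
*Here $T_*>0$ depends only on $M$, the $H_i$ and the structure.*

**(b)** *Let $r=r_*$, and suppose no $i\ge1$ has $r_i=r=\lambda$. Then (a) holds for all $M$ below a threshold depending on the $H_i$ and the structure. For $u_0\in L^r$ of any size, (2) holds with any prescribed $M>0$. In that case $T_*$ depends also on the rate at which $\int_{\{u_0>k\}}u_0^r\to0$ as $k\to\infty$.*

**(c)** *If $r>r_*$ and $\sup_{t<T}\|u(t)\|_{(r)}\le M$, then on all of $(0,T)$,*
$$\|u(t)\|_\infty\le\max\big\{C',\,C(M^{pr/n}/t)^{1/D}\big\}.$$
*Here $C'$ depends only on $M$, the $H_i$ and the structure.*

These bounds extend to unbounded $u_0\in L^r$. If $u$ is a solution on every $[\varepsilon,T)$ and $u(\varepsilon)\to u_0$ in $L^r$, apply them from time $\varepsilon$ with the $L^r$ norm and let $\varepsilon\to0$.

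**Theorem B (optimality).** *The following solutions exist within the class (F), for any given $g$.*

**(i)** *In any $U$ and for each $L\ge1$, there is a solution with $Z=0$, $f\le0$, $|B|\le C$ and $\|u_0\|_{L^r}\le C$ such that $\|u(t)\|_\infty\ge L/2$ for $t\le cL^{-D}$. Here $c,C$ are independent of $L$. So the power of $t$ in (2) is optimal, and no smoothing estimate holds if $D\le0$.*

**(ii)** *Let $D>0$ and $i\ge1$. Suppose that $b_i<0$, or that $b_i>0$ and $r<r_i$. In any $U$ there are solutions that blow up at arbitrarily small times, with $\|u_0\|_{L^r}$ and $H_i$ uniformly bounded. They have $Z=0$. The bounds for $f$ and $B$ contain only the $i$-th term and a fixed constant.*

**(iii)** *If $r<r_0$, then in a truncated cone there is a family of steady states with $f=B=0$ that is bounded in $L^r$ and unbounded in $L^\infty$.*

**Theorem C (global boundedness).** *Assume (S) with $f\le Hu^{\ell_f}$ and $B\le Hu^{\ell_B}$ where $u\ge1$, for a constant $H$. Consider the conditions*

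$$\ell_f\le\lambda,\qquad \ell_B+\max\Big\{1,\ell_Z,\frac{\lambda+1}p\Big\}\le\lambda+1,\qquad \ell_Z\le\max\Big\{1+\frac\lambda n,\frac{\lambda+1}p\Big\}.\tag{G}$$

**(a)** *If (G) holds, then for every $T<\infty$ and every $r\ge\lambda$ with $D>0$,*
$$\|u(t)\|_\infty\le Ct^{-1/D}\qquad(0<t<T).$$
*The constant depends only on $T,H,H_0,\|u_0\|_{L^r}$ and the structure. If $r=\lambda=r_0$, it also depends on the rate at which $\int_{\{u_0>k\}}u_0^\lambda\to0$.*

**(b)** *If (G) fails, then some problem of the class (F), with the given $g$, these exponents and bounded coefficients, has a solution with bounded initial data that blows up in finite time.*

The physical problem that motivates [1] is

$$\lambda=\frac1{\gamma+1},\qquad Z(u)=-cu^{2\lambda}\vec g,\qquad f=0,\qquad B=-\varphi(x,t)u^\lambda.\tag{P}$$

Here $c>0$, $\vec g\neq0$ is gravity, and $\varphi$ is proportional to the prescribed normal velocity. The number $\gamma$ is the adiabatic exponent; $\gamma=0$ gives the equation for slightly compressible fluids.

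**Corollary D.** *If $\gamma\ge\max\{1,\alpha\}$ and $\varphi$ is bounded, then solutions of (P) satisfy $\|u(t)\|_\infty\le Ct^{-n/(p\lambda-nd)}$ on every finite time interval. The constant depends on $u_0$ only through its mass. If $\gamma<\max\{1,\alpha\}$, then in every domain finite-time blow-up occurs for some arbitrarily small, time-independent $\varphi$.*

### 1.4 Comparison and scope

For $q_i=s_i<\infty$, the condition $b_i>0$ for all $i$ reads $\kappa_*<1+p/n$. So the square root in [1] is removed. The numbers $r_i$ already appear among the conditions for the Lebesgue estimate [1, Theorem 3.2], and [1] requires $\beta_1>\max\{2,nd/p,r_*\}$. That estimate and Theorem A(c) therefore give the optimal rate on the whole time interval of [1].

For example, take an ideal gas and the three-term law in (P), so that $n=3$, $\gamma=1$ and $\alpha=2$.

| | Required in [1] | Sufficient here |
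|---|---|---|
| $u_0\in L^r$, with $\varphi$ bounded | $r>14$ | $r\ge3/2$ |
| interior coefficients in $L^q$ | $q>5.9$ | $q>13/4$ |
| boundary coefficients in $L^q$ | $q>20.8$ | $q>10$ |

There are three limits to what is claimed.

* The thresholds involving only the drift (Theorem B(iii) and the third condition in (G)) are shown to be sharp among Lipschitz domains, not in each smooth domain.
* The endpoints $b_i=0$ and $r=\lambda=r_i$ with $i\ge1$ are not decided.
* Existence of solutions is not addressed.

The proofs use De Giorgi truncations with DiBenedetto's intrinsic scaling [11]. The use of weak $L^r$ data follows [6]. Step 2 of Section 4 is a discrete analogue of the comparison of mass concentrations described there.

## 2. Two inequalities

In Sections 2 and 3, the constants $c,C$ are structural.

Let $\psi$ be nondecreasing, locally Lipschitz and zero on $[0,1]$. Put $\Phi(u)=\int_0^u\lambda w^{\lambda-1}\psi(w)\,dw$. Then

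$$\int_U\Phi(u)\Big|_{t_1}^{t_2}+\int_{t_1}^{t_2}\!\!\int_UA\cdot\nabla\psi(u)\le\int_{t_1}^{t_2}\!\!\int_Uf\psi(u)+\int_{t_1}^{t_2}\!\!\int_\Gamma B\psi(u).\tag{3}$$

This is the convexity argument of [12]. Use the weak formulation on $(t-\varepsilon,t)$ with $\phi=\psi(u(t))$, together with $\Phi(y)-\Phi(x)\le(y^\lambda-x^\lambda)\psi(y)$. Divide by $\varepsilon$, integrate in $t$ and let $\varepsilon\to0$. The case $t_1=0$ follows by continuity.

For $1\le k<l\le2k$, take $\psi=\psi_{k,l}$, where $\psi_{k,l}(u)=\min\{1,(u-k)_+/(l-k)\}$. Write $v=\psi_{k,l}(u)$ and $\Phi=\Phi_{k,l}$. Then

$$\max\big\{ck^{\lambda-1}(l-k)v^2,\ (u^\lambda-l^\lambda)_+\big\}\le\Phi_{k,l}(u)\le u^\lambda\mathbf 1_{\{u>k\}}.\tag{4}$$

By (3) and (S),

$$\begin{aligned}\int_U\Phi_{k,l}(u)\Big|_{t_1}^{t_2}&+c_0(l-k)^{p-1}\int_{t_1}^{t_2}\!\!\int_U|\nabla v|^p\\&\le\frac{H_0l^{p\ell_Z}}{l-k}\int_{t_1}^{t_2}|\{u>k\}|\,dt+\sum_{i\ge1}\int_{t_1}^{t_2}\!\!\int_{S_i}h_iu^{\ell_i}v.\end{aligned}\tag{E}$$

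Now let $0<\rho\le1$, and let $J$ be a time interval of length at most $\tau$. Write $\|\cdot\|_{i,J}$ for the norm of $L^{s_i'}(J;L^{q_i'}(S_i))$. Put

$$P_i=\tau^{1/s_i'}\rho^{n-\theta_i},\qquad [v]_J=\rho^{-n}\Big(\sup_J\int_Uv^2+\frac{\rho^p}\tau\int_J\!\int_U|\nabla v|^p\Big).$$

**Lemma 1.** *There is a structural $\kappa\in(0,1)$ such that the following hold for $0\le v\le1$ and all $i\ge0$.*

**(a)** *If $[v]_J\le1$, then $\|\mathbf 1_{\{v=1\}}\|_{i,J}\le CP_i[v]_J^{1+\kappa}$.*

**(b)** *If $|\{v(t)>0\}|\le m\rho^n$ on $J$ with $m\le1$, then $\|v\|_{i,J}\le CP_im^\kappa(1+[v]_J)$.*

*Proof.* Drop the index $i$ and let $n_S=\dim S$, so that $n_S/q'=n-\theta$.

Suppose $0\le w\le1$ and $|\{w(t)>0\}|\le m\rho^n$. Put $E(t)=m+\rho^{p-n}\int_U|\nabla w|^p$. Hölder's inequality gives

$$\|w(t)\|_{W^{1,\beta}}^\beta\le C\rho^{n-\beta}m^{1-\beta/p}E^{\beta/p}\qquad(1\le\beta\le p).\tag{5}$$

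(a) Take $w=(2v-1)_+$ and $m=4[v]_J$. Then $\int_JE\le C\tau[v]_J$. If also $\beta<n$, the Sobolev or trace embedding $W^{1,\beta}(U)\subset L^{\beta n_S/(n-\beta)}(S)$ gives

$$\operatorname{meas}_S\{w(t)=1\}\le C\rho^{n_S}\big(m^{1-\beta/p}E^{\beta/p}\big)^{n_S/(n-\beta)}.\tag{6}$$

For $S=U$, inequality (6) is trivial at $\beta=0$. Taking a weighted geometric mean with the case $\beta=1$ extends it to $0<\beta<1$.

We have $\theta<n$ and $\theta s'<p$. So we can choose $\beta\in(\theta,\min\{n,p\})$ such that $\omega=(n-\theta)/(n-\beta)>1$ satisfies $\omega\beta s'\le p$. If $S=\Gamma$, then $\beta>\theta\ge1$, so (6) is available. Raise (6) to the power $s'/q'$ and use Hölder's inequality in time:

$$\|\mathbf 1_{\{v=1\}}\|_{i,J}\le CP_i\,m^{\omega(1-\beta/p)}\Big(\frac1\tau\int_JE\Big)^{\omega\beta/p}\le CP_i[v]_J^{\omega}.$$

(b) If $S=U$, then $\|v\|_{i,J}\le P_im^{1/q'}$. If $S=\Gamma$, use (5) with $w=v$ and $\beta=1$:
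$$\int_\Gamma v^{q'}\le\int_\Gamma v\le C\rho^{n-1}m^{1/p'}E^{1/p}.$$
Since $s'<p$ and $\int_JE\le\tau(1+[v]_J)$, Hölder's inequality in time finishes the proof. ∎

We shall always take $\tau=k^d\rho^p$. With $\Theta_i(k,\rho)=H_ik^{a_i}\rho^{b_i}$, this choice gives

$$k^{p-1}=k^\lambda\rho^p/\tau,\qquad H_ik^{\ell_i}P_i=k^\lambda\rho^n\,\Theta_i(k,\rho).\tag{7}$$

## 3. Proof of Theorem A

**Lemma 2.** *There is a structural $\varepsilon_0\in(0,1)$ with the following property. Let $k\ge1$, $\rho\le1$, $\tau=k^d\rho^p$ and $\sum_{i\ge0}\Theta_i(k,\rho)\le1$. Suppose that on $[t_*-\tau,t_*]$ we have $u\le4k$ and $|\{u(t)>k\}|\le\varepsilon_0\rho^n$. Then $u(t_*)\le2k$.*

*Proof.* For $j\ge0$ set
$$l_j=(2-2^{-j})k,\quad J_j=\big[t_*-\tfrac\tau2(1+2^{-j}),\,t_*\big],\quad v_j=\psi_{l_j,l_{j+1}}(u),\quad X_j=[v_j]_{J_j}.$$

Apply (E) to $v_0$, starting from $t_1=t_*-\tau$. By (4), (7) and Lemma 1(b),
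$$X_0\le C\varepsilon_0+C\varepsilon_0^\kappa(1+X_0).$$
Since $X_0$ is finite, $X_0\le C\varepsilon_0^\kappa$ for small $\varepsilon_0$.

For $j\ge1$, apply (E) to $v_j$ with $t_2\in J_j$, and average over $t_1\in J_{j-1}\setminus J_j$. Using $u\le4k$, (4) and (7), we get
$$X_j\le C2^{(p+1)j}\sum_{i\ge0}P_i^{-1}\|\mathbf 1_{\{u>l_j\}}\|_{i,J_{j-1}}.$$
The averaged initial term is included in the summand $i=0$.

Since $\{u>l_j\}\subset\{v_{j-1}=1\}$, Lemma 1(a) gives $X_j\le C2^{(p+1)j}X_{j-1}^{1+\kappa}$ whenever $X_{j-1}\le1$. For small $\varepsilon_0$, induction yields $X_j\le2^{-(p+1)j/\kappa}X_0\to0$. Hence $|\{u(t_*)>2k\}|=0$. ∎

From now on, $r\ge\max\{\lambda,r_*\}$ and $D>0$. Given $N>0$ and $k\ge\max\{1,N\}$, define

$$k_j=2^jk,\qquad\rho_j=(N/k_j)^{r/n},\qquad\tau_j=k_j^d\rho_j^p=N^{pr/n}k_j^{-D},$$
$$\Theta_{ij}=\Theta_i(k_j,\rho_j)=H_iN^{rb_i/n}k_j^{-b_i(r-r_i)/n}.\tag{8}$$

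The numbers $\Theta_{ij}$ are nonincreasing in $j$. Call such a pair $(N,k)$ *$\delta$-admissible* if $\sum_{i\ge0}\Theta_{i0}\le\delta$.

**Lemma 3.** *Put $\varepsilon_1=(1-2^{-D})^{n/p}\varepsilon_0$. Let $(N,k)$ be $1$-admissible and $t_*<T$. Suppose*
$$|\{u(t)>k_j\}|\le\varepsilon_1(N/k_j)^r\qquad(j\ge0,\ 0\le t\le t_*).$$
*Then $u(t)\le2k_j$ whenever $\tau_j\le t\le t_*$. Consequently*
$$\|u(t)\|_\infty\le\max\big\{2k,\ 4(N^{pr/n}/t)^{1/D}\big\}\qquad(0<t\le t_*).\tag{9}$$
*If also $u_0\le k$, then $u\le2k$ on $[0,t_*]$.*

*Proof.* The first claim holds for large $j$ because $u$ is bounded. Suppose it holds for $j+1$, and let $\tau_j\le t\le t_*$. Take $\rho=(1-2^{-D})^{1/p}\rho_j$, so that $\tau=k_j^d\rho^p=\tau_j-\tau_{j+1}$. Then $u\le4k_j$ on $[t-\tau,t]$, and Lemma 2 gives $u(t)\le2k_j$. Downward induction proves the claim. Choosing the least $j$ with $\tau_j\le t$ gives (9).

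If $u_0\le k$, set $u(t)=u_0$ and $h_i=0$ ($i\ge1$) for $t<0$. The truncations at levels at least $k$ vanish for $t\le0$, so (E) remains valid at these levels. The argument above used the equation only through (E). Repeat it with initial time $-\tau_0$. ∎

The next proposition derives the hypothesis of Lemma 3 from the initial data. It uses the fact that the level $k_j$ is occupied only for a time of order $\tau_j$.

**Proposition 4.** *Suppose no $i\ge1$ has $r_i=r=\lambda$. There is a structural $\delta\in(0,1)$ with the following property. Let $(N,k)$ be $\delta$-admissible, and suppose*
$$\int_{\{u_0>k_j\}}u_0^\lambda\le\delta N^rk_j^{\lambda-r}\qquad(j\ge0).\tag{10}$$
*Put $T_*=\tau_0\rho_0^{\,n\max_is_i'}$. Then $\|u(t)\|_\infty\le4(N^{pr/n}/t)^{1/D}$ for $0<t\le T_*$, $t<T$.*

*Proof.* Put $v_j=\psi_{k_j,k_{j+1}}(u)$ and $w_j=k_j^\lambda\rho_j^n=N^rk_j^{\lambda-r}$. Define
$$X(t)=\sup_{j\ge0}\ \rho_j^{-n}\Big(\sup_{[0,t]}\int_Uv_j^2+k_j^{-d}\int_0^t\!\!\int_U|\nabla v_j|^p\Big).$$
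On a compact subinterval of $[0,T)$ only finitely many $v_j$ are nonzero, so $X$ is continuous. By (10), $X(0)\le\delta$.

Let $\varepsilon_2=2^{-r}\varepsilon_1$. Suppose $t_*\le T_*$, $t_*<T$ and $X(t_*)\le\varepsilon_2$. We show that $X(t_*)\le C\delta$.

On $[0,t_*]$ we have $|\{u>k_{j+1}\}|\le\varepsilon_2\rho_j^n=\varepsilon_1\rho_{j+1}^n$. So Lemma 3 applies to the pair $(N,2k)$. Since $t_*\le\tau_0$, it gives the asserted bound on $(0,t_*]$. It also shows that, for $t\le t_*$ and $j\ge0$,

$$\{u>k_{j+1}\}\subset\{v_j=1\}\cap\{t\le\tau_j\},\tag{11}$$

up to null sets, both in $U$ and on $\Gamma$. For $j=0$ this uses only $t_*\le\tau_0$.

Put
$$F_{ij}=k_j^{\ell_i}\int_0^{t_*}\!\!\int_{S_i}h_i\mathbf 1_{\{u>k_j\}}.$$
Use Lemma 1(a) with $\rho=\rho_j$, $\tau=\tau_j$ and $J=[0,\min\{t_*,\tau_j\}]$. By (11) and (7),
$$F_{i,j+1}\le C\Theta_{ij}w_j.$$
At the lowest level, Hölder's inequality and the choice of $T_*$ give
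$$F_{i0}\le CH_ik^{\ell_i}T_*^{1/s_i'}\le CH_ik^{\ell_i}\tau_0^{1/s_i'}\rho_0^n\le C\Theta_{i0}w_0.$$

Hence $F_{0j}\le C\delta w_j$ for all $j$. For $i\ge1$, the sequence $(\Theta_{ij}w_j)_j$ is geometric with ratio $2^{-(r-\lambda)-b_i(r-r_i)/n}<1$. So $\sum_{m\ge j}F_{im}\le C\delta w_j$.

Now apply (E) to $v_j$ from time $0$, and use $u^{\ell_i}v_j\le C\sum_{m\ge j}k_m^{\ell_i}\mathbf 1_{\{u>k_m\}}$. With (4) and (10) we obtain
$$X(t_*)\le C\sup_j\frac1{w_j}\Big(\delta w_j+F_{0j}+\sum_{i\ge1}\sum_{m\ge j}F_{im}\Big)\le C\delta .$$

Choose $\delta$ with $\max\{C,1\}\delta\le\varepsilon_2/2$. By continuity, $X$ cannot reach $\varepsilon_2$ up to time $T_*$. This proves the proposition. ∎

*Proof of Theorem A.*

(a) Take $N=\delta^{-1/r}M$, so that (10) holds for every $k$. By (8), the pair $(N,k)$ is $\delta$-admissible for large $k$. Apply Proposition 4.

(b) If $N$ is small, the terms $\Theta_{i0}$ with $r_i=r$ sum to at most $\delta/2$. The remaining terms do so for large $k$. This proves the statement for small $M$. For general $u_0\in L^r$, fix such a small $N\le M$. Then enlarge $k$ until $\int_{\{u_0>k\}}u_0^r\le\delta N^r$, which implies (10).

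(c) We have $|\{u(t)>l\}|\le(M/l)^r$ for all $l>0$. Apply Lemma 3 with $N=\varepsilon_1^{-1/r}M$ and $k$ large. ∎

## 4. Proof of Theorem C(a)

Under (G), the exponents $r_i$ of the source and the boundary flux satisfy

$$\frac{n(\ell_f-\lambda+d)}p\le\frac{nd}p,\qquad\frac{n(\ell_B-p+1)}{p-1}\le\frac{nd}p.\tag{12}$$

Also $r_0\le\max\{\lambda,nd/p\}$. So Theorem A applies to every $r\ge\lambda$ with $D>0$, and $r=r_*$ occurs only when $r=\lambda=r_0$.

We may therefore restart at time $T_*$. It suffices to bound $\sup_{t<T}\|u(t)\|_\infty$ in terms of $T,H,H_0$ and $\|u_0\|_\infty$. In this section constants may depend on $H$ and $H_0$, and $\bar u=\max\{u,1\}$.

### Case 1: $\ell_Z\le(\lambda+1)/p$

Fix $r>\max\{\lambda+1,r_*,nd/p\}$ and put $\beta=r-\lambda$. Inequality (3) with $\psi(u)=\bar u^\beta-1$ gives

$$\int_U\bar u^r(t)+c\int_0^t\!\!\int_U\bar u^{\beta-1}|\nabla\bar u|^p\le C\int_U\bar u_0^r+C\int_0^t\!\!\int_U\bar u^r+C\int_0^t\!\!\int_\Gamma\bar u^{\beta+\ell_B}.$$

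Here we used $p\ell_Z-1\le\lambda$ and $\ell_f\le\lambda$. The $W^{1,1}$ trace inequality and Young's inequality give

$$\int_\Gamma\bar u^{\beta+\ell_B}\le\varepsilon\int_U\bar u^{\beta-1}|\nabla\bar u|^p+C_\varepsilon\int_U\big(\bar u^{\beta+\ell_B}+\bar u^{\beta-1+p'\ell_B}\big).$$

By (G), the last two exponents are at most $r$. Gronwall's lemma bounds $\sup_{t<T}\|u(t)\|_{L^r}$. The last assertion of Lemma 3, with $N$ and then $k$ large, gives the required bound.

### Case 2: $(\lambda+1)/p<\ell_Z\le1+\lambda/n$

In this case $\lambda>nd/p$, and (G) gives

$$\ell_B\le\lambda,\qquad\ell_B+\ell_Z-1\le\lambda,\qquad\ell_B<(\lambda+1)/p'.\tag{13}$$

**Step 1: the mass and the total influx are bounded.** Put
$$M_0=\int_U\bar u_0^\lambda,\qquad R(t)=\int_0^t\!\!\int_U\bar u^\lambda,\qquad I(t)=R(t)+\int_0^t\!\!\int_\Gamma\bar u^{\ell_B}.$$
The last sum in (E) is at most $H(I(t_2)-I(t_1))$.

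Let $k_j=2^j$, $v_j=\psi_{k_j,k_{j+1}}(u)$ and $\mu_j=\int_0^t|\{u>k_j\}|$. Then $\sum_jk_j^\lambda\mu_j\le CR$. From (E) and (4),

$$R'\le C(M_0+I),\qquad k_j^{p-1}\int_0^t\!\!\int_U|\nabla v_j|^p\le C\big(M_0+I+k_j^{p\ell_Z-1}\mu_j\big).\tag{14}$$

The first of these comes from $j=0$. The $W^{1,1}$ trace inequality, Hölder's inequality and (14) give

$$\int_0^t\!\!\int_\Gamma v_j\le C(1+k_j^{\ell_Z-1})\mu_j+C(\mu_j/k_j)^{1/p'}(M_0+I)^{1/p}.$$

Now use $\bar u^{\ell_B}\le C(1+\sum_jk_j^{\ell_B}v_j)$, the bound $\mu_j\le k_j^{-\lambda}R$, and (13):

$$I\le CR+CR^{1/p'}(M_0+I)^{1/p}\sum_jk_j^{\ell_B-(\lambda+1)/p'}.$$

The series converges, so Young's inequality gives $I\le M_0+CR$. By (14) and Gronwall's lemma, there is a constant $M$, depending only on $M_0,T,H,H_0$ and the structure, such that

$$\int_U\bar u^\lambda(t)<M,\qquad I(t)\le M\qquad(t<T).\tag{15}$$

From now on we replace $\ell_Z$ by $1+\lambda/n$. Condition (S) remains true.

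**Step 2: the mass does not concentrate.** Fix $t_1<T$ and $k\ge\max\{1,\|u(t_1)\|_\infty\}$. Put
$$k_j=2^jk,\quad v_j=\psi_{k_j,k_{j+1}}(u),\quad\Phi_j=\Phi_{k_j,k_{j+1}},\quad Y_j(t)=\int_U\Phi_j(u(t)).$$
Let $y_j=M(1-\varepsilon)^j$. We claim that there is $\varepsilon\in(0,\frac12]$, independent of $k$ and $t_1$, such that

$$Y_j(t)<y_j+H\big(I(t)-I(t_1)\big)\qquad(j\ge0,\ t_1\le t<T).\tag{16}$$

The $Y_j$ are continuous and vanish at $t_1$. Only finitely many are nonzero on each compact interval. So if (16) fails, there is a first time $t_2>t_1$ at which equality holds for some $j$. By (15), $j\ge1$.

At $t_2$ the non-strict form of (16) holds for $j-1$ and $j+1$. Hence $Y_j-Y_{j+1}\ge\varepsilon y_j$ and $Y_{j-1}-Y_j\le2\varepsilon y_j$ at that time. By continuity there is $t'\in(t_1,t_2)$ such that

$$Y_j-Y_{j+1}\ge\tfrac12\varepsilon y_j,\qquad Y_{j-1}-Y_j\le3\varepsilon y_j\qquad\text{on }[t',t_2].\tag{17}$$

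We also have the pointwise inequalities
$$\Phi_{j-1}(u)-\Phi_j(u)\ge ck_j^\lambda\mathbf 1_{\{u>k_j\}},\qquad\Phi_j(u)-\Phi_{j+1}(u)\le(4k_j)^\lambda v_j.$$
For the first, the difference is nonnegative and nondecreasing, and it equals a fixed multiple of $k_j^\lambda$ at $u=k_j$. For the second, the difference of the two truncation functions vanishes above $4k_j$ and is at most $v_j$ on $[0,u]$.

Let $\mu=|\{u(t)>k_j\}|$ for $t\in[t',t_2]$. These inequalities and (17) give

$$0<\mu\le C\varepsilon Mk_j^{-\lambda},\qquad\mu\le C\int_Uv_j.$$

By the $W^{1,1}$ Sobolev inequality and Hölder's inequality,
$$\mu\le C\int_Uv_j\le C\mu^{1/n}\big(\mu+\mu^{1/p'}\|\nabla v_j\|_{L^p}\big).$$
If $\varepsilon M$ is small, the first term on the right is absorbed, and $\int_U|\nabla v_j|^p\ge c\mu^{1-p/n}$. Since $p\ell_Z-1=p-1+p\lambda/n$, this gives

$$k_j^{p-1}\int_U|\nabla v_j|^p\ge c(\varepsilon M)^{-p/n}\,k_j^{p\ell_Z-1}\mu .$$

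So for small $\varepsilon$ the gradient term in (E) dominates the drift term on $[t',t_2]$. It follows that $Y_j(t_2)-Y_j(t')\le H(I(t_2)-I(t'))$. Since (16) is strict at $t'$, it is strict at $t_2$. This contradiction proves (16).

**Step 3: conclusion.** We use Lemma 3 with $r=\lambda=r_0$, for which $D>0$. Fix $N\in(0,1]$ with $H_0N^{p\lambda/n}\le\frac12$. By (8) and (12), there is $k_*\ge1$ such that $(N,k)$ is $1$-admissible for all $k\ge k_*$.

By (4), $k_{j+2}^\lambda|\{u>k_{j+2}\}|\le C_1Y_j$. Put $\eta=\varepsilon_1N^\lambda/(2C_1)$ and choose $j_0$ with $y_{j_0}\le\eta$.

Suppose $H(I(t_2)-I(t_1))\le\eta$, and take $k=\max\{k_*,\|u(t_1)\|_\infty\}$. By (16),
$$|\{u(t)>k_j\}|\le\varepsilon_1(N/k_j)^\lambda\qquad(j\ge j_0+2,\ t_1\le t\le t_2).$$
Apply the last assertion of Lemma 3 to $(N,k_{j_0+2})$ from time $t_1$. It gives
$$\sup_{[t_1,t_2]}\|u(t)\|_\infty\le2^{j_0+3}\max\{k_*,\|u(t_1)\|_\infty\}.$$

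By (15), each $[0,T']$ with $T'<T$ is a union of at most $1+HM/\eta$ such intervals. Iterating gives a bound independent of $T'$. ∎

## 5. Counterexamples

We now work in the class (F), so $1<p<2$. The function $e(G)=G\chi'(G)/\chi(G)$ satisfies

$$e(G)=\frac{\sum g_js^{\alpha_j}}{\sum(1+\alpha_j)g_js^{\alpha_j}}\bigg|_{s=\chi(G)}\in[p-1,1],\qquad\lim_{G\to\infty}e(G)=p-1.$$

The Jacobian of $\xi\mapsto K(|\xi|)\xi$ is symmetric, with eigenvalues in $[(p-1)K,K]$. Also $\chi(G)\asymp G^{p-1}$ when $G$ is bounded away from $0$.

In Sections 5.1 and 5.2 we specify $u$ and $Z$, and define $f=\partial_tu^\lambda-\operatorname{div}A$ and $B=A\cdot\nu$. It suffices to check the growth bounds along $u$. Indeed, if $f\le hu^\ell$, then $\min\{f(x,t),h(x,t)w^\ell\}$ satisfies (F) for all $w\ge0$ and equals $f$ at $w=u$. The same applies to $B$.

Write $z=x_n$ and $\varrho=|x|$, and let $\mathbf e_n$ be the last coordinate vector. Define the truncated cone
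$$U_\eta=\{x:\ \varrho<\eta,\ z>(1-\eta)\varrho\},\qquad 0<\eta<1.$$

### 5.1 Proof of Theorem B

Let $y=(\varrho^m+\epsilon^m)^{1/m}$ with $m\ge p'$. Then $|\nabla y|\le1$ and $|D^2y|\le C/y$.

Suppose $Z=0$ and, at each time, $u$ is a positive multiple of $y^{-\sigma}$. Then $G=|\nabla u|=\sigma u\varrho^{m-1}y^{-m}$, and

$$\operatorname{div}A=-\frac{\chi(G)}\varrho\Big[n-1+e(G)\big(m-1-(\sigma+m)(\varrho/y)^m\big)\Big].\tag{18}$$

Since $(m-1)(p-1)\ge1$, it follows that

$$|\operatorname{div}A|\le Cu^{p-1}y^{-p}.\tag{19}$$

**(i)** Place the origin in $U$. Put $\epsilon=L^{-r/n}$ and
$$u=(1-C_2L^Dt)\,L(\epsilon/y)^\sigma,\qquad0\le t\le(2C_2L^D)^{-1}.$$

Choose $\sigma>n/r$ so large that (18) is nonnegative for $\varrho\ge\epsilon$. This is possible because $(\varrho/y)^m\ge\frac12$ there. For $\varrho\le\epsilon$, (19) gives $|\operatorname{div}A|\le CL^{\lambda+D}$, while $\partial_tu^\lambda\le-cC_2L^{\lambda+D}$. So $f\le0$ everywhere if $C_2$ is large.

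Since $\sigma r>n$, both $\|u_0\|_{L^r}$ and $\sup_\Gamma|\nabla u|$ are bounded independently of $L$. Finally, $u(0,t)\ge L/2$.

**(ii)** Drop the index $i$. By hypothesis there is $\sigma\in(0,n/r)$ with $\sigma a>b$. Since $D>0$, the number $\omega=p-\sigma d$ is positive. Note that $\lambda\sigma+\omega=\sigma(p-1)+p$.

Take $m\ge\max\{p',\omega\}$ and $\epsilon(t)^\omega=c_1(T-t)$, with $T\le1$. Then $|\partial_ty|\le Cc_1y^{1-\omega}$.

*The case $S=U$.* Place the origin in $U$, and let $u=y^{-\sigma}$ and $c_1=1$. The flux $B$ is uniformly bounded. By (19), $|f|\le Cy^{-\lambda\sigma-\omega}$. Thus
$$|f|\le Cy^{-\mu}u^\ell,\qquad\mu=\omega+\sigma(\lambda-\ell).$$

*The case $S=\Gamma$.* Translate so that $0\in\Gamma$ and $U\subset\{z>0\}$. Let $u=\zeta^{-\sigma}$ with $\zeta=z+\eta y$ and $0<\eta\le\frac12$. Then $\eta y\le\zeta\le2y$ and $\frac12\le|\nabla\zeta|\le\frac32$, and
$$D^2u=\sigma\zeta^{-\sigma-2}\big[(\sigma+1)\nabla\zeta\otimes\nabla\zeta-\eta\zeta D^2y\big].$$
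For a small fixed $\eta$, the eigenvalue bounds give
$$\operatorname{div}A\ge cK(|\nabla u|)\zeta^{-\sigma-2}\ge cy^{-\lambda\sigma-\omega}.$$
So $f\le0$ if $c_1$ is small. Moreover,
$$|B|\le Cy^{-(\sigma+1)(p-1)}\le Cy^{-\mu}u^\ell,\qquad\mu=\omega+\sigma(\lambda-\ell)-1.$$

*Bounds on the data.* In both cases, $\sigma a>b$ is equivalent to $\mu<n_S/q+\omega/s$. If $\mu\le0$, then $y^{-\mu}$ is bounded. Otherwise write $\mu=\vartheta(n_S/q+\omega/s)$ with $\vartheta<1$. Then
$$y^{-\mu}\le C\varrho^{-\vartheta n_S/q}(T-t)^{-\vartheta/s}.$$
So $y^{-\mu}$ is bounded in $L^s(0,T;L^q(S))$, uniformly for $T\le1$. Also $u_0\le C\varrho^{-\sigma}\in L^r$, and $u$ blows up at time $T$.

**(iii)** Let $\sigma=1/(\ell_Z-1)$, $Z(u)=\sigma u^{\ell_Z}\mathbf e_n$ and $u=(z+\epsilon)^{-\sigma}$ with constant $\epsilon>0$. Then $A=0$. In $U_{1/2}$ we have $u\le C\varrho^{-\sigma}\in L^r$, while $\sup u=\epsilon^{-\sigma}$. ∎

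### 5.2 Proof of Theorem C(b)

We use the following observation twice. Suppose $\epsilon(t)\le y\le1$ and

$$\operatorname{div}A\ge cy^{-b-1},\qquad\partial_tu^\lambda\le C|\epsilon'|y^{-\lambda\sigma-1},\qquad\lambda\sigma-b<1.\tag{20}$$

Choose $\epsilon'=-c_1\epsilon^{(\lambda\sigma-b)_+}$ with $c_1$ small. Then $f\le0$, and $\epsilon$ reaches $0$ in finite time.

**The first condition in (G) fails.** Take $Z=0$, $B=0$ and a spatially constant solution of $(u^\lambda)'=u^{\ell_f}$, $u(0)=1$.

**The third condition fails.** Put $\sigma=1/(\ell_Z-1)$. Then $\lambda\sigma<n$ and $\sigma d<p$. So there is $b>0$ with
$$\lambda\sigma-1<b<\min\{n-1,\ (p-1)(\sigma+1)\}.$$
Let $m=\sigma+2-b/(p-1)>1$. In $U_\eta$, with $\epsilon(0)=\eta$, define
$$y=\varrho+\epsilon(t),\qquad\zeta=z+\epsilon(t)-y^m,\qquad u=\zeta^{-\sigma},\qquad Z(u)=\sigma u^{\ell_Z}\mathbf e_n.$$

Then $\nabla u+Z=Gx/\varrho$, where $G=\sigma my^{m-1}\zeta^{-\sigma-1}$. The flux is radial. So $B=0$ on the lateral boundary, and $B$ is bounded on the spherical cap.

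As $\eta\to0$, we have $\zeta/y\to1$ and $\partial_\varrho\zeta\to1$ uniformly. Hence, also uniformly,
$$G\asymp y^{-b/(p-1)}\to\infty,\qquad e(G)\to p-1,\qquad y\,\partial_\varrho G/G\to-b/(p-1).$$
Since $b<n-1$, for small $\eta$ we obtain
$$\operatorname{div}A=\chi(G)\Big[\frac{n-1}\varrho+e(G)\frac{\partial_\varrho G}G\Big]\ge cy^{-b-1}.$$
The singularity $1/\varrho$ is integrable. Thus (20) holds, and $u$ blows up at the vertex.

**The second condition fails and the third holds.** Let $U$ be a ball of diameter $\frac12$ with $\inf_Uz=0$. Put $\ell_*=\max\{1,\ell_Z,(\lambda+1)/p\}$. There are three cases.

1. If $\ell_*=(\lambda+1)/p$, put $\vartheta=\ell_B/(p-1)>\ell_*$, $\sigma=1/(\vartheta-1)$ and $Z=0$.
2. If $\ell_*=\ell_Z>\max\{1,(\lambda+1)/p\}$, then $\ell_B>\lambda+1-\ell_Z>0$. Put $\vartheta=\min\{\ell_Z,\ell_B/(p-1)\}$, $\sigma=1/(\ell_Z-1)$ and $Z(u)=\sigma(u^{\ell_Z}-u^\vartheta)_+\mathbf e_n$.
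3. If $\ell_*=1>(\lambda+1)/p$, put $\vartheta=\min\{1,\ell_B/(p-1)\}$ and $Z=0$.

In cases 1 and 2, take $u=y^{-\sigma}\ge1$, with $y=z+\epsilon(t)$ and $\epsilon(0)=\frac12$. Then $\nabla u+Z=-\sigma u^\vartheta\mathbf e_n$, so
$$|B|\le Cu^{(p-1)\vartheta}\le Cu^{\ell_B}.$$
With $G=\sigma u^\vartheta$ and $b=\sigma\vartheta(p-1)$,
$$\operatorname{div}A=\sigma\vartheta\,e(G)\chi(G)/y\ge cy^{-b-1}.$$
In both cases $(p-1)\vartheta>\lambda-1/\sigma$, which says $\lambda\sigma-b<1$. So (20) holds and $u$ blows up.

In case 3 we have $(p-1)\vartheta>\lambda$. Take $u=L(t)+L(t)^\vartheta\exp z$, with $L$ increasing and $L(0)=1$. Then
$$\operatorname{div}A\ge cL^{(p-1)\vartheta},\qquad|B|\le Cu^{\ell_B},\qquad\partial_tu^\lambda\le CL^{\lambda-1}L'.$$
Choose $L'=c_1L^{1+(p-1)\vartheta-\lambda}$ with $c_1$ small. Then $f\le0$, and $L$ blows up in finite time. ∎

### 5.3 Proof of Corollary D

In (P) we have $\ell_Z=2\lambda$ and $\ell_B=\lambda$, and we may take $\ell_f=0$. So (G) holds exactly when $2\lambda\le1$ and $\lambda\le p-1$, that is, when $\gamma\ge\max\{1,\alpha\}$. In that case $d\le0$ and $r_0\le0$, and Theorem C(a) applies with $r=\lambda$.

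Now let $\gamma<\max\{1,\alpha\}$. Choose coordinates with $\vec g=-|\vec g|\mathbf e_n$ and $\inf_Uz=0$. For any $V>0$ put
$$Q(w)=Vw^\lambda g(Vw^\lambda)+c|\vec g|w^{2\lambda}.$$
This function grows like $w^{\lambda\max\{1+\alpha,2\}}$, and the exponent exceeds $1$. So we can define $W(y)$ for $y>0$ by
$$\int_{W(y)}^\infty\frac{dw}{Q(w)}=y,$$
extended by zero if it reaches zero. Then $W'=-Q(W)$ and $W(0+)=\infty$.

Let $u=W(z+V(T-t))$. Then $\nabla u+Z(u)=-Vu^\lambda g(Vu^\lambda)\mathbf e_n$, so $A=-Vu^\lambda\mathbf e_n$ and $\partial_tu^\lambda=\operatorname{div}A$. Thus $u$ solves (P) exactly, with $\varphi=V\,\mathbf e_n\cdot\nu$, and it blows up at time $T$. ∎

The standing assumption $d>0$ of [1] means $\gamma<\alpha$. In that regime a restriction on the time interval is therefore unavoidable, even for the physical problem.

## References

1. E. Celik, L. Hoang, T. Kieu, *Doubly nonlinear parabolic equations for a general class of Forchheimer gas flows in porous media*, arXiv:1601.00703. Theorem numbers refer to this version.
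2. E. Celik, L. Hoang, T. Kieu, *Studying a doubly nonlinear model of slightly compressible Forchheimer flows in rotating porous media*, Turkish J. Math. 47 (2023), 949–987.
3. F. B. Weissler, *Local existence and nonexistence for semilinear parabolic equations in $L^p$*, Indiana Univ. Math. J. 29 (1980).
4. H. Brezis, T. Cazenave, *A nonlinear heat equation with singular initial data*, J. Anal. Math. 68 (1996).
5. K. Ishige, R. Sato, *Heat equation with a nonlinear boundary condition and uniformly local $L^r$ spaces*, arXiv:1404.6856.
6. J. L. Vázquez, *Smoothing and Decay Estimates for Nonlinear Diffusion Equations*, Oxford University Press, 2006.
7. M. Bonforte, R. G. Iagar, J. L. Vázquez, *Local smoothing effects, positivity, and Harnack inequalities for the fast $p$-Laplacian equation*, arXiv:0902.2750.
8. J. Filo, *Diffusivity versus absorption through the boundary*, J. Differential Equations 99 (1992).
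9. S. Wang, *Doubly nonlinear degenerate parabolic systems with coupled nonlinear boundary conditions*, J. Differential Equations 182 (2002).
10. N. D. Alikakos, P. W. Bates, C. P. Grant, *Blow up for a diffusion-advection equation*, Proc. Roy. Soc. Edinburgh Sect. A 113 (1989).
11. E. DiBenedetto, *Degenerate Parabolic Equations*, Springer, 1993.
12. H. W. Alt, S. Luckhaus, *Quasilinear elliptic-parabolic differential equations*, Math. Z. 183 (1983).
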